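\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage[parfill]{parskip}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hspace{1mm}$\blacksquare$\par}
\setlist[enumerate]{label=\arabic*),itemsep=-0.1em}

\title{Distant Faces with 3-Lists on Embeddings:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
In a series of three papers, Nevin extended Thomassen's 5-choosability theorem to many faces on an arbitrary surface. An embedded graph with 5-lists remains colorable when any number of its faces carry 3-lists and a precolored edge each, provided that the face-width and the distances between these faces are exponentially large in the genus. We give a short proof, which shows that logarithmic bounds suffice. The only coloring results we import are three published theorems about planar graphs.

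\section{Background and Motivation}

Graphs are finite and simple. A \emph{list-assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring in which each vertex receives a color from its list. The starting point is the following theorem of Thomassen \cite{T94}.

\begin{theorem}\label{Thom}
Let $G$ be a plane graph, let $F$ be the boundary of its outer face, and let $P\subseteq F$ be a path with at most two vertices. If $P$ is $L$-colorable, the other vertices of $F$ have lists of size at least three, and the vertices outside $F$ have lists of size at least five, then $G$ is $L$-colorable.
\end{theorem}

We use two further results, both due to Postle and Thomas. The first is the main theorem of \cite{PT1}. (For the forms of Theorems \ref{Thom} and \ref{TwoTwo} in which $F$ need not be a cycle, see \cite[Section 2]{PT3}.) The second is the planar case of \cite[Theorem 3.18]{PTH}.

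\begin{theorem}\label{TwoTwo}
Let $G$ be a plane graph and let $F$ be the boundary of its outer face. If at most two vertices of $F$ have lists of size two, the other vertices of $F$ have lists of size at least three, and the vertices outside $F$ have lists of size at least five, then $G$ is $L$-colorable.
\end{theorem}

\begin{theorem}\label{Linear}
There is a constant $c_0\geq 1$ with the following property. Let $G$ be a planar graph with lists of size at least five, and let $H$ be a proper subgraph of $G$. Suppose that, for every proper subgraph $G'$ of $G$ containing $H$, some $L$-coloring of $H$ extends to $G'$ but not to $G$. Then $|V(G)|\leq c_0|V(H)|$.
\end{theorem}

\begin{defn}
Let $G$ be embedded on a surface $\Sigma$. A \emph{facial subgraph} of $G$ is the boundary of a face. The \emph{face-width} of $G$ is the least number of points in which a noncontractible closed curve meets $G$. It is infinite when $\Sigma$ is the sphere.
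\end{defn}

We prove the following.

\begin{theorem}\label{Main}
There is a constant $d$ with the following property. Let $G$ be embedded on a surface of Euler genus $g$ with face-width at least $d\log(g+2)$. Let $F_1,\ldots,F_m$ be facial subgraphs at pairwise distance at least $d\log(g+2)$, and let $x_iy_i\in E(F_i)$ for each $i$. Let $L$ be a list-assignment in which
\begin{enumerate}
\item every vertex outside $F_1\cup\cdots\cup F_m$ has a list of size at least five; AND
\item for each $i$, the edge $x_iy_i$ is $L$-colorable and every other vertex of $F_i$ has a list of size at least three.
\end{enumerate}
Then $G$ is $L$-colorable.
\end{theorem}

With both bounds replaced by $2^{\Omega(g)}$, this is Nevin's main theorem \cite[Theorem 1.5]{N1}. His proof occupies \cite{N1,N2,N3} and draws on his separate work on precolored paths \cite{NP}. It joins the faces to one another by coloring and deleting subgraphs, using procedures developed for this purpose in \cite[Theorems 3.3 and 3.4]{N1}. We never join faces, so we neither use nor reprove those procedures.

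In the plane, many distant faces with 3-lists were treated in Nevin's thesis \cite{NT} and by Postle and Thomas \cite{PTM}, extending the theorem of Dvo\v{r}\'ak, Lidick\'y, Mohar, and Postle \cite{DLMP} on distant precolored vertices. The argument of \cite{PTM} is the closest to ours. We take from it the plan of playing a linear bound against the exponential growth of balls which follows from Theorem \ref{Linear}. That theorem is substantial, and Nevin's argument in \cite{N1} does not use it. However, its bound counts every vertex with a short list, so it gives no control over long faces. For these, \cite{PTM} invokes a bottleneck theorem for many precolored paths, from Postle's thesis \cite{P} and a series of manuscripts. We replace the bottleneck theorem with the elementary argument of Sections \ref{TwoSec} and \ref{SweepSec} and an application of Euler's formula. The passage from the plane to other surfaces then takes one lemma.

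For precolored components we obtain the following.

\begin{cor}\label{Comp}
Let $G$ have Euler genus at most $g$, let $r\geq d\log(g+2)$ be an integer, and let $K_1,\ldots,K_m$ be connected induced subgraphs at pairwise distance at least $2r+2$. Suppose that, after each $K_i$ is contracted to a vertex, every ball of radius $r$ induces a planar graph. If each $K_i$ is properly colored with at most two colors and all other vertices have 5-lists, then the coloring extends to $G$.
\end{cor}

The hypothesis on balls is automatic in the plane. On other surfaces, large face-width of $G$ itself is not a substitute, so the formulation for 2-colored components in \cite[Theorem 1.6]{N1} needs a condition of this kind. Indeed, take the $n\times n$ toroidal grid with $n$ a large power of two, and add parallel diagonals to all squares meeting one of two consecutive rows. The face-width is at least $n$. The other rows induce a connected bipartite graph, which we color with $4$ and $5$. An extension using $\{1,\ldots,5\}$ would 3-color the two chosen rows. These induce the square of a $2n$-cycle, which is not 3-colorable.

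\section{Conventions of this Paper}

Surfaces are compact, connected, and without boundary. We write $B_r(v)$ for the set of vertices at distance at most $r$ from $v$. For a vertex set $U$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. If $D$ is a cycle of a plane graph $K$, then a vertex is \emph{inside} $D$ if it lies in the open disc bounded by $D$, and $K_D$ is the subgraph drawn in the closed disc.

\begin{defn}
A graph $G$ with list-assignment $L$ is \emph{critical} if $G$ is not $L$-colorable but $G-v$ is $L$-colorable for every vertex $v$. In particular, critical graphs are connected.
\end{defn}

We use two standard facts about Euler genus. A connected graph has a cellular embedding on a surface of its Euler genus \cite{MT}, and the Euler genus of a graph is the sum of the Euler genera of its components \cite{Mi}.

\section{The Main Results and Structure of this Paper}

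It is convenient to represent each special face by a new vertex adjacent to its boundary. Theorem \ref{Main} and Corollary \ref{Comp} then follow from a statement about abstract graphs whose hypotheses survive the deletion of vertices.

\begin{theorem}\label{General}
There is a constant $\kappa$ with the following property. Let $H$ be a graph of Euler genus at most $g$, and let $r\geq\kappa\log(g+2)$ be an integer such that every ball of radius $r$ in $H$ induces a planar graph. Let $Z$ be a set of vertices at pairwise distance at least $2r+2$, and let $L$ be a list-assignment for $G:=H-Z$ in which
\begin{enumerate}
\item every vertex with no neighbor in $Z$ has a list of size at least five; AND
\item for each $z\in Z$, there is an $L$-colorable clique $P_z\subseteq N(z)$ of size at most two such that every vertex of $N(z)\setminus P_z$ has a list of size at least three.
\end{enumerate}
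Then $G$ is $L$-colorable.
\end{theorem}

All of our coloring arguments take place in a disc which borders a single special face along a single arc.

\begin{defn}\label{PocketDef}
A \emph{pocket} is a tuple $(K,C,z,L)$, where $K$ is a plane graph with outer cycle $C$, $z\in V(C)$, and $L$ is a list-assignment for $K-z$ such that
\begin{enumerate}
\item each vertex inside $C$ has a list of size three if it is adjacent to $z$, and of size five otherwise; AND
\item for each nonempty set $U$ of vertices inside $C$, some $L$-coloring of $K-z-U$ does not extend to $K-z$.
\end{enumerate}
The neighbors of $z$ inside $C$ are the \emph{floor vertices}. An \emph{arch} is a cycle $D=zq_0\cdots q_\ell z$ of $K$. Its \emph{roof} is the path $q_0\cdots q_\ell$ and its \emph{span} is $\ell$. A \emph{shield} for $D$ is a subset of $B_2(z)\setminus\{z\}$ which meets every path of $K-z$ from a floor vertex inside $D$ to the roof of $D$.
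\end{defn}

An arch of span two can already have arbitrarily many floor vertices inside it. Our key result is that the floor can nevertheless be cut off by a few vertices close to $z$.

\begin{theorem}\label{Shield}
In a pocket, every arch of span $\ell$ has a shield of size at most $62\ell$.
\end{theorem}

This is a weak relative of the linear bounds for precolored paths in \cite{P}, and its merit is its short proof, given in Sections \ref{TwoSec} and \ref{SweepSec}. In Section \ref{IsoSec} we deduce from Theorem \ref{Linear} an isoperimetric inequality for critical graphs on surfaces. Section \ref{FinalSec} combines the two. Informally, the inequality makes the distance layers of a critical graph shrink exponentially as we move away from $Z$, while Theorem \ref{Shield} lets them shrink only by a linear factor.

\section{Dealing with arches of span two}\label{TwoSec}

In Sections \ref{TwoSec} and \ref{SweepSec} we fix a pocket $(K,C,z,L)$. A proper coloring of the roof of an arch $D$, by arbitrary colors, \emph{extends} if it is the restriction of a proper coloring of $K_D-z$ which respects the lists inside $D$. Otherwise it \emph{fails}. We apply Theorems \ref{Thom} and \ref{TwoTwo} to graphs obtained from $K_D$ by deleting $z$ and some roof vertices. The remaining roof vertices, and all neighbors of deleted vertices, then lie on the outer face.

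\begin{obs}\label{Basic}
All of the following hold.
\begin{enumerate}
\item No triangle of $K$ has a vertex inside it, and every non-floor vertex inside $C$ has degree at least five; AND
\item Each end of the roof of an arch $D$ is adjacent to at most one floor vertex inside $D$; AND
\item If an arch has a vertex inside it, then some coloring of its roof fails.
\end{enumerate}
\end{obs}

\begin{proof}
The degree bound and 3) follow directly from 2) of Definition \ref{PocketDef}. So does the statement about triangles, since Theorem \ref{Thom} extends any coloring to the inside of a triangle. (If the triangle avoids $z$, first delete one of its vertices and remove that vertex's color from the lists of its neighbors inside.) If an end $q$ had two floor neighbors inside $D$, then one would be inside the triangle formed by $z$, $q$, and the other. This proves 2).
\end{proof}

For an arch $D=zaybz$, we write a coloring of $a,y,b$ as a triple $(\alpha,\gamma,\beta)$. If $b$ is a floor vertex and $\alpha\neq\gamma$, we call $(\alpha,\gamma)$ \emph{rigid for $D$} if $(\alpha,\gamma,\beta)$ extends for at most one $\beta\in L(b)\setminus\{\gamma\}$.

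\begin{obs}\label{Rules}
Let $D=zaybz$ be an arch.
\begin{enumerate}[label=R\arabic*)]
\item If distinct colors are fixed on $y$ and on one of $a,b$, then at most one coloring of the roof using them fails.
\item If $y$ has a floor neighbor $x$ inside $D$ and $(\alpha,\gamma)$ is not rigid for $zayxz$, then $(\alpha,\gamma,\beta)$ extends for every $\beta\neq\gamma$.
\item If $ab\notin E(K_D)$, $y$ has no floor neighbor inside $D$, and some coloring of the roof fails, then some vertex inside $D$ is adjacent to all of $a,y,b$.
\end{enumerate}
\end{obs}

\begin{proof}
Two failing colors for the third vertex, together with the color of $y$, would form a 3-list contradicting Theorem \ref{Thom}. This proves R1). For R2), two colors of $L(x)$ extend in $zayxz$, and by R1) one of them also extends in $zxybz$. For R3), suppose there is no such vertex. Delete $z$ and the colored roof, removing the color of each roof vertex from the lists of its neighbors. By Observation \ref{Basic}, all lists retain at least three colors, except for at most two lists of size two or a single list of size one. Theorem \ref{TwoTwo} or Theorem \ref{Thom} now extends the coloring, a contradiction.
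\end{proof}

The next lemma is a variant of Thomassen's analysis of generalized wheels \cite{T07}. Related statements appear in \cite[Section 4]{N1}. We prove it directly.

\begin{lemma}\label{Rigid}
Let $D=zaybz$ be an arch, where $b$ is a floor vertex. There is a set $T$ of three colors such that, for each color $\alpha$, either
\begin{enumerate}
\item $(\alpha,\gamma)$ is rigid for at most one $\gamma$; OR
\item $T$ contains $\alpha$ and every $\gamma$ for which $(\alpha,\gamma)$ is rigid.
\end{enumerate}
In particular, for each $\alpha$ there are at most two such $\gamma$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices inside $D$. If $y$ has a floor neighbor $x$ inside $D$, then by R2) every pair rigid for $D$ is rigid for $zayxz$, and we use the set $T$ of that arch. If $ab\in E(K_D)$, then no vertex is inside $D$, and we take $T=L(b)$.

In the remaining case we show that 1) always holds. Fix $\alpha$. It suffices to show that at most one triple $(\alpha,\gamma,\beta)$ fails. Suppose that one does, and let $w$ be the vertex given by R3), so that $|L(w)|=5$. The triangles $ayw$ and $ybw$ have nothing inside them, so $(\alpha,\delta,\beta)$ fails in $D':=zawbz$ for every $\delta\in L(w)\setminus\{\alpha,\gamma,\beta\}$. Now $w$ has a floor neighbor $x$ inside $D'$. Otherwise R3) would give a vertex inside $D'$ adjacent to $a,w,b$, and $w$ would have degree four.

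By induction, the set $\Delta$ of colors $\delta$ for which $(\alpha,\delta)$ is rigid for $zawxz$ has size at most two. By R2), every failing triple $(\alpha,\gamma,\beta)$ of $D$ satisfies $L(w)\setminus\{\alpha,\gamma,\beta\}\subseteq\Delta$. Thus $|\Delta|=2$ and $\{\gamma,\beta\}=L(w)\setminus(\Delta\cup\{\alpha\})$. The only other triple which could fail is therefore $(\alpha,\beta,\gamma)$. But then, for $\delta\in\Delta$, both $(\alpha,\delta,\beta)$ and $(\alpha,\delta,\gamma)$ would fail in $D'$, contradicting R1).
\end{proof}

\section{The Proof of Theorem \ref{Shield}}\label{SweepSec}

We push an arch inward, keeping its span, until it can be replaced by arches of smaller span. The point is that its ends move only a bounded number of times. Rerouting a precolored path through a vertex with three consecutive neighbors on it is a familiar device \cite{DLMP,PT2}.

\begin{defn}
An arch $D=zq_0\cdots q_\ell z$ with $\ell\geq 3$ is \emph{taut} if
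\begin{enumerate}[label=T\arabic*)]
\item $D$ has no chord in $K_D$; AND
\item the roof neighbors of each floor vertex inside $D$ all lie in $\{q_0,q_1\}$ or all lie in $\{q_{\ell-1},q_\ell\}$; AND
\item each non-floor vertex inside $D$ has at most two roof neighbors, or exactly three which are consecutive.
\end{enumerate}
We define two kinds of \emph{move} on a taut arch $D$.
\begin{enumerate}
\item A \emph{shift} at $q_i$, where $0<i<\ell$, replaces $q_i$ with a vertex $w$ inside $D$ adjacent to $q_{i-1},q_i,q_{i+1}$. By T2), $w$ is not a floor vertex.
\item A \emph{left slide} is possible if $q_1$ has a floor neighbor inside $D$. Let $b$ be the one for which the arch $zq_0q_1bz$ has all the others inside it. The slide replaces $q_0$ with $b$, and \emph{cuts off} this arch. A \emph{right slide} is symmetric.
\end{enumerate}
\end{defn}

After a left slide, $q_1$ has no floor neighbor inside the new arch. Hence there is a shift at $q_1$ between any two left slides.

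\begin{defn}
A \emph{sweep} starts from an arch of span at least three and makes moves, in any order, as long as the current arch is taut and a permitted move exists. Its \emph{first phase} ends when one end of the roof has slid three times, and that end is then \emph{frozen}. Its \emph{second phase} ends when the other end has slid three more times, and that end is then frozen too. All moves are permitted, except a slide of a frozen end and a shift at the roof neighbor of a frozen end.
\end{defn}

Each move reduces the number of vertices inside the arch, so a sweep stops, possibly before a phase has ended. It makes at most $3+2+3=8$ slides.

\begin{lemma}\label{Sweep}
If the initial arch of a sweep has a vertex inside it, then the final arch is not taut.
\end{lemma}

\begin{proof}
Suppose the final arch is taut. We follow the sweep and maintain one color on each roof vertex, and two on each frozen end, so that every choice from these colors is a failing coloring of the current roof. Observation \ref{Basic} provides the initial colors.

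At a shift, we may give $w$ any color of $L(w)$ not used on its three roof neighbors, so we have at least two choices. The two triangles left behind have nothing inside them, so the new colorings still fail. At a slide, say on the left, we may give $b$ any color of $L(b)$ which, with the colors of $q_0,q_1$, extends in the arch that is cut off. Again the new colorings fail. Theorem \ref{Thom} provides one such color. At a slide which freezes an end, we need two.

\begin{claim}
The colors at the shifts can be chosen so that two colors are available at each slide which freezes an end.
\end{claim}

\begin{claimproof}
The sweep does not depend on the colors, so we may look ahead. Consider the last slide of a phase, say on the left. Let it cut off $zaybz$, and let $T$ be the set given by Lemma \ref{Rigid} for this arch. As this is the third left slide of the phase, the phase contains at least two shifts at $q_1$. The last of them introduced $y$, whose roof neighbors at that moment were $a,y',t$, in this order. The one before introduced $y'$.

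Let $v$ be whichever of $y',t$ entered the roof later. Since $\ell\geq 3$, $t$ is not an end of the roof, so $v$ entered by a shift of this phase. We have two choices for its color, so we can ensure that the set of colors on $\{y',t\}$ is not $L(y)\setminus T$.

Let $\alpha$ be the color of $a$, and let $A$ be the set of colors of $L(y)$ not used on $a,y',t$, so that $|A|\geq 2$. Suppose that $(\alpha,\gamma)$ is rigid for every $\gamma\in A$. By Lemma \ref{Rigid}, $|A|=2$ and $T=A\cup\{\alpha\}$. As $|L(y)|=5$, the set of colors on $\{y',t\}$ is then $L(y)\setminus T$, which is false. Thus we can give $y$ a color $\gamma$ for which $(\alpha,\gamma)$ is not rigid, as required. We have constrained only the colors of $v$ and $y$, both introduced in this phase, so the two phases do not conflict.
\end{claimproof}

Now let $D=zq_0\cdots q_\ell z$ be the final arch. Delete from $K_D$ the vertex $z$ and all roof vertices other than frozen ends, and remove their colors from the lists of their neighbors inside $D$. Give each frozen end its two colors as a list. By T1), a coloring of the resulting graph would extend one of our failing colorings.

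A non-floor vertex inside $D$ loses at most two colors. Indeed, if it has three roof neighbors, then one of them is a frozen end, by T3) and the absence of a permitted shift. Neither $q_1$ nor $q_{\ell-1}$ has a floor neighbor inside $D$. At an unfrozen end this holds because no slide is possible, and at a frozen end because that vertex has not changed since the last slide. By T2) and Observation \ref{Basic}, each floor vertex thus loses at most one color, and each unfrozen end affects at most one floor vertex. So each end, frozen or not, accounts for at most one list of size two, and all other lists have size at least three. By Theorem \ref{TwoTwo}, the graph is colorable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Shield}]
Set $f(\ell)=3$ for $\ell\leq 2$ and $f(\ell)=31(2\ell-5)$ for $\ell\geq 3$. We show by induction on $\ell$ that an arch $D^*$ of span $\ell$ has a shield of size at most $f(\ell)$. If $\ell\leq 2$, then the roof is a shield. If no vertex is inside $D^*$, then the empty set is a shield. Otherwise, by Lemma \ref{Sweep}, a sweep from $D^*$ stops at an arch $D=zq_0\cdots q_\ell z$ which is not taut. We choose one or two new arches in $K_D$.
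\begin{enumerate}
\item If T1) is violated, we take the arches formed by a chord and a subpath of $D$. There are two, with spans summing to $\ell$, if the chord is incident to $z$, and one otherwise.
\item If a floor vertex $w$ violates T2), let $q_i,q_j$ be its first and last roof neighbors. Then $i\leq\ell-2$ and $j\geq 2$. We take $zq_0\cdots q_iwz$ and $zwq_j\cdots q_\ell z$, of spans $i+1$ and $\ell-j+1$.
\item If a non-floor vertex $w$ violates T3), then its first and last roof neighbors $q_i,q_j$ satisfy $j-i\geq 3$. We take $zq_0\cdots q_iwq_j\cdots q_\ell z$.
\end{enumerate}
In each case the new spans are less than $\ell$ and sum to at most $\ell+2$. Their $f$-values sum to at most $f(\ell)-31$ if two spans are at least three, to at most $f(\ell)-59$ if exactly one is, and to at most $6$ otherwise. So they always sum to at most $f(\ell)-25$.

Let $S$ consist of shields for the new arches, given by induction, the roofs of the at most eight arches cut off by slides, and, in case 2), the vertex $w$. Then $|S|\leq f(\ell)$ and $S\subseteq B_2(z)\setminus\{z\}$. Each floor vertex inside $D^*$ lies in $S$, or inside an arch that was cut off, or inside a new arch. In the last two cases, a path of $K-z$ from it to the roof of $D^*$ meets the roof of that arch, and so meets $S$. Thus $S$ is a shield for $D^*$.
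\end{proof}

\section{An Isoperimetric Inequality}\label{IsoSec}

We now carry Theorem \ref{Linear} over to surfaces by two standard techniques, Baker's layering \cite{B} and the tree-cotree decomposition \cite{E}. A sharper bound, linear in $g$, is in \cite{PTH}, but we do not need it.

\begin{lemma}\label{Iso}
There is a constant $c\geq 1$ with the following property. Let $G$ be a critical graph of Euler genus at most $g$, and let $U$ be a set of vertices with lists of size at least five. Then
\begin{enumerate}
\item $|U|\leq c|N(U)|$ if $G[U\cup N(U)]$ is planar; AND
\item $|U|\leq c(|N(U)|+g^2)$ in any case.
\end{enumerate}
\end{lemma}

\begin{proof}
We first put Theorem \ref{Linear} in a convenient form.

\begin{claim}\label{VertexForm}
Let $G'$ be planar and $S\subseteq V(G')$. Suppose that, for each vertex $u\notin S$, we have $|L(u)|\geq 5$ and some $L$-coloring of $G'[S]$ extends to $G'-u$ but not to $G'$. Then $|V(G')|\leq c_0|S|$.
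\end{claim}

\begin{claimproof}
Enlarge the lists on $S$ to size at least five. Let $G''\supseteq G'[S]$ be a minimal subgraph of $G'$ to which the same colorings of $G'[S]$ extend as to $G'$. By hypothesis, $G''$ contains every vertex. Either $G''=G'[S]$, or Theorem \ref{Linear} applies to $G''$.
\end{claimproof}

Taking $G'=G[U\cup N(U)]$ and $S=N(U)$ gives 1) with constant $c_0$, since a coloring of $G-u$ supplies the required coloring of $G'[S]$.

For 2), we may assume that $G$ is nonplanar. Embed it cellularly with Euler genus at most $g$, and fix a breadth-first spanning tree and its distance layers. Choose a spanning tree of the dual graph which crosses no edge of this tree. By Euler's formula, at most $g$ edges are used by neither tree. Let $P$ consist of these edges and the at most $2g$ tree paths from their ends to the root. Cutting the surface along $P$ yields a disc. It turns $G$ into a plane graph $\tilde G$ in which each $v\in V(P)$ has $\deg_P(v)$ copies, so each layer accounts for at most $4g$ copies.

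Let $p=\lceil 4c_0+2\rceil$. For some residue modulo $p$, the set $R$ of vertices of $U$ in layers of that residue has size at most $|U|/p$. These layers divide $U\setminus R$ into consecutive sets $U_j$, each within $p-1$ consecutive layers. Let $G_j=G[U_j\cup N(U_j)]$. Then $N(U_j)\subseteq R\cup N(U)$, and $G_i,G_j$ are disjoint whenever $|i-j|\geq 2$. By additivity of Euler genus, at most $2g$ of the graphs $G_j$ are nonplanar.

If $G_j$ is planar, then $|U_j|\leq c_0|N(U_j)|$. Otherwise, we apply Claim \ref{VertexForm} to the preimage of $G_j$ in $\tilde G$, where $S$ consists of all its vertices outside $U_j\setminus V(P)$. The required colorings are lifts of colorings of $G-u$. This gives $|U_j|\leq c_0(|N(U_j)|+4g(p+1))$. Summing,
\[|U|\leq |R|+2c_0(|R|+|N(U)|)+8c_0(p+1)g^2.\]
Since $(2c_0+1)|R|\leq |U|/2$, this proves 2).
\end{proof}

\section{The proof of Theorems \ref{General} and \ref{Main}}\label{FinalSec}

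\begin{proof}[Proof of Theorem \ref{General}]
Let $c$ be as in Lemma \ref{Iso}, let $\theta=c/(c+1)$, and fix an integer $s\geq 3$ with $250cs\,\theta^{s-3}\leq 1/2$. We take $\kappa$ large in terms of $c$ and $s$. In particular, $r>s$.

Suppose $G$ is not $L$-colorable. By shrinking lists, we may assume that each $P_z$ is properly precolored, that the other neighbors of $Z$ have lists of size three, and that all remaining lists have size five. By deleting vertices of $G$, and then isolated vertices of $Z$, we may assume that $G$ is critical and $H$ is connected. From now on, $N(\cdot)$ refers to $G$. The \emph{level} of a vertex is its distance from $Z$ in $H$, which is infinite if $Z=\varnothing$. The balls $B_r(z)$, for $z\in Z$, are pairwise disjoint and nonadjacent.

Each of these balls contains a vertex of level $r$. Otherwise $H$ is planar and $Z=\{z\}$, and Theorem \ref{Thom} colors $G$. (If $|P_z|=2$, apply it on each side of the triangle on $P_z\cup\{z\}$.)

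Consider the subgraph of $G$ induced by the vertices of level greater than $s$. Let $W$ be the set of vertices in those of its components which contain a vertex of level at least $r$. Then $W\neq\varnothing$. A \emph{branch} is a component of the subgraph induced by the vertices of $W$ of level at most $r$. Each branch lies in one ball $B_r(z)$, and each such ball contains a branch. A branch contains a vertex of level $r$, and hence one of each level $s+1,\ldots,r$. So, if there are $k$ branches, then
\begin{equation}\label{Lower}|W|\geq k(r-s).\end{equation}
Each vertex of $N(W)$ has level $s$ and a neighbor in a branch. Let $n=|N(W)|$.

\begin{claim}\label{Cut}
There are sets $S,X\subseteq V(G)$ such that
\begin{enumerate}
\item $|S|\leq 250s(n+k)$ and each vertex of $S$ has level at most two; AND
\item $|X|\leq 6sk$ and each vertex of $X$ has level at most $s$; AND
\item every path of $G$ from a vertex of level one to $W$ meets $S\cup X$.
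\end{enumerate}
\end{claim}

\begin{claimproof}
We work in each ball separately and take unions. Let $B_r(z)$ contain $k_z\geq 1$ branches and $n_z$ vertices of $N(W)$. In $H[B_r(z)]$, contract each branch to a vertex, called a \emph{hub}, and remove parallel edges. Embed the resulting planar graph $H_z$ on the sphere. The edges at the hubs form a bipartite planar graph, so their number $m_z$ is at most $2(n_z+k_z)$. Fix a breadth-first tree of $H[B_r(z)]$ rooted at $z$. Let $J\subseteq H_z$ consist of the edges at the hubs and the tree paths from the neighbors of the hubs to $z$.

The graph $J$ is connected and deleting its hubs leaves a tree, so $J$ has $1+m_z-k_z$ faces. Let $h(f)$ be the number of visits to hubs made by the boundary walk of a face $f$. Then $h(f)\geq 1$ and $\sum_f h(f)=m_z$, so $\sum_f(h(f)-1)=k_z-1$. Between consecutive visits to hubs, a boundary walk runs in the tree from level $s$ to level $s$. It can turn straight back only at $z$, since no other vertex of the tree has degree one in $J$, and this happens at most once among all the faces. Hence the boundary of $f$ has at most $2sh(f)$ vertices of $G$. Moreover, if $h(f)=1$ and the walk does not turn back at $z$, then it is a cycle.

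Call $f$ \emph{clean} if $h(f)=1$, its boundary is a cycle, and no vertex of $P_z$ lies in the open face $f$. The sum of $h(f)$ over the other faces is at most $2(k_z-1)+3\leq 3k_z$. We put the vertices of $G$ on their boundaries into $X$, which gives 2).

A vertex of $H_z$ lying in an open face $f$ of $J$ is neither a hub nor adjacent to one. So it has level less than $r$, and all of its neighbors in $H$ are non-hub vertices of $H_z$ in the closure of $f$. Suppose $f$ is clean and incident to $z$. Then the part of $H_z$ in the closure of $f$ is a pocket, once we give its hub a list consisting of one new color. Indeed, 2) of Definition \ref{PocketDef} is witnessed by a coloring of $G-U$. The boundary of $f$ is an arch of span $2s$, so by Theorem \ref{Shield} it has a shield of size at most $124s$. We put these shields into $S$, together with the at most $n_z$ vertices of level one on $J$. There are at most $m_z$ faces, so 1) holds.

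Finally, a vertex of level one in $B_r(z)$ lies on $J$, and so in $S$, or lies in a face $f$ incident to $z$. In the latter case, a path of $G$ from it to $W$ stays in $f$ until it reaches the boundary of $f$. It therefore meets $S$ if $f$ is clean, and $X$ otherwise.
\end{claimproof}

\begin{claim}\label{Upper}
$|W|\leq\lambda(k+g^2)$, where $\lambda$ depends only on $c$ and $s$.
\end{claim}

\begin{claimproof}
Let $\Omega\supseteq W$ be the set of vertices in those components of $G-(S\cup X)$ which meet $W$, and let $e=|X|+g^2$. By Claim \ref{Cut}, each vertex of $\Omega$ has a list of size five. As $N(\Omega)\subseteq S\cup X$, Lemma \ref{Iso} gives
\begin{equation}\label{Whole}|\Omega|\leq 250cs(n+k)+ce.\end{equation}
Let $\Omega_t$ be the set of vertices of $\Omega$ of level greater than $t$. For $t\geq 3$, no vertex of $S$ has a neighbor in $\Omega_t$, so $N(\Omega_t)\subseteq(\Omega_{t-1}\setminus\Omega_t)\cup X$. By Lemma \ref{Iso}, $|\Omega_t|\leq c(|\Omega_{t-1}|-|\Omega_t|+e)$, that is, $|\Omega_t|\leq\theta(|\Omega_{t-1}|+e)$. By induction, $|\Omega_t|\leq\theta^{t-2}|\Omega|+ce$ for all $t\geq 2$. Since $N(W)\subseteq\Omega_{s-1}\cup X$, we get
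\[n\leq\theta^{s-3}|\Omega|+(c+1)e.\]
Substituting this into (\ref{Whole}) and using the choice of $s$, we obtain
\[\tfrac12|\Omega|\leq 250cs\big((c+1)e+k\big)+ce.\]
As $e\leq 6sk+g^2$, the claim follows.
\end{claimproof}

For large $\kappa$ we have $r-s\geq 2\lambda$, so (\ref{Lower}) and Claim \ref{Upper} give $|W|\leq 2\lambda g^2$. Now let $v$ be a vertex of level at least $r$. For $1\leq t\leq r-s-1$, the ball $B_t(v)$ lies in $W$ and induces a planar graph. By 1) of Lemma \ref{Iso},
\[|B_{t-1}(v)|\leq c\big(|B_t(v)|-|B_{t-1}(v)|\big).\]
Hence $(1+1/c)^{r-s-1}\leq|W|\leq 2\lambda g^2$. As $r\geq\kappa\log(g+2)$, this is false for large $\kappa$, which proves Theorem \ref{General}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} and Corollary \ref{Comp}]
Choose $d$ so that $d\log(g+2)\geq 2\lceil\kappa\log(g+2)\rceil+2$ for all $g\geq 0$.

For Theorem \ref{Main}, let $r=\lceil\kappa\log(g+2)\rceil$. Obtain $H$ from $G$ by placing, for each $i$, a vertex $z_i$ in a face bounded by $F_i$ and joining it to every vertex of $F_i$. The vertices $z_i$ are at pairwise distance at least $2r+2$. By pushing its edges slightly into adjacent faces, we can deform a cycle of $H$ of length $\ell$ into a closed curve meeting $G$ in at most $\ell$ points. So every cycle of $H$ of length at most $2r+1$ is contractible. In the subgraph induced by a ball of radius $r$, the fundamental cycles of a breadth-first tree from the center have length at most $2r+1$. This subgraph therefore lifts to the universal cover of the surface, and so is planar. Theorem \ref{General} now applies with $P_{z_i}=\{x_i,y_i\}$.

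For Corollary \ref{Comp}, obtain $H$ by contracting each $K_i$ to a vertex $z_i$, which does not increase the Euler genus. Remove the colors of $K_i$ from the lists of its neighbors, and apply Theorem \ref{General} with $P_{z_i}=\varnothing$.
\end{proof}

\end{document}
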